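\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{thm}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bSt}{\mathbf{St}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[Loewy lengths of finite Chevalley groups]{Loewy lengths of finite Chevalley groups in the defining characteristic, using a Koszul subalgebra}
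\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(q)$, $q=p^f$, be a finite Chevalley group of rank $\ell\geq 2$ with $N$ positive roots. For large $p$, we show that the logarithm of the Loewy length of its group algebra in characteristic $p$ lies between two absolute positive multiples of $f\ell\log\ell$. The method compares the group algebra with the restricted enveloping algebra by mapping both to a finite dimensional algebra whose radical is generated by that of the second. Generic projective indecomposable modules have the same radical series over both algebras, of length $2fN+1$. Other projective modules are far longer. For every $p\geq5$, the Loewy length grows at least exponentially with $f$, and for $SL_n(p)$ it exceeds $(n-1)(n-3)(n-5)\cdots$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $K$ of characteristic $p>0$, split over $\mathbb F_p$. Let $\ell$ be its rank, $h$ its Coxeter number and $N$ its number of positive roots. The irreducible modules for the finite group $G(q)$, $q=p^f$, and for the restricted enveloping algebra $u$ are all restrictions of rational $G$-modules. The projective modules for $KG(q)$ and for $u$ are also closely related, and their composition factors can be compared by well-known formulas. Much less is known about the submodule structure for $G(q)$. The first problem is to find the Loewy length $\LL(KG(q))$, that is, the least $n$ with $(\rad KG(q))^n=0$. See \cite[Ch.~13]{H} for a survey.

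In rank one there is a complete answer: the Loewy length for $SL_2(p^f)$ is $2f+1$ when $p^f>2$ \cite{Al}, \cite{AJL}. For $u$ and large $p$ there is an answer in every rank. The regular blocks are Koszul \cite{AJS}, and the Loewy length is $2N+1$ \cite{AK}. These facts suggest the value $2fN+1$ for $KG(q)$, as does work on generic weights such as \cite{A}, \cite{P}, \cite{LLLM}. The general lower bound given by the $p$-rank \cite{O} is also linear in $f$. As far as we know, even the order of growth of $\LL(KG(q))$ has been unknown for every $G$ of rank at least two.

This paper shows that the suggested value is much too small, and finds the correct scale. By Theorem \ref{main}, there are absolute constants $c_1,c_2>0$ such that
$$c_1\,f\ell\log\ell\ \leq\ \log\LL(KG(p^f))\ \leq\ c_2\,f\ell\log\ell\qquad(\ell\geq2,\ f\geq1).$$
The lower bound holds for all $p\geq5$. The upper bound holds when $p\geq3h-3$ and the Lusztig character formula is valid, hence for all $p$ beyond a bound depending only on the root system. The estimates are explicit. For instance, under the same conditions,
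$$(n-1)(n-3)(n-5)\cdots\ <\ \LL(KSL_n(p))\ \leq\ (n^2-n+1)^{n+2}.$$

Our starting point is an idea of Parshall and Scott \cite{PS}. They study the radical series of an algebra $A$ by means of a graded subalgebra $\fa$ satisfying $(\rad\fa)A=\rad A$, and they verify this condition when $A$ is a suitable quotient of the distribution algebra of $G$ and $\fa$ is the image of $u$. Here we bring in a third algebra, $KG(q)$, which maps to $A^{\otimes f}$. The argument has three ingredients.

\begin{itemize}
\item[(1)] The radical series of an $A$-module is its radical series over $u$. Its length is therefore at most $2N+1$.
\item[(2)] On restriction to $G(q)$, a Frobenius twist in one factor of $A^{\otimes f}$ becomes an untwisted module in the next factor. We call this a \emph{carry}. A carry may destroy complete reducibility, but by (1) it multiplies the Loewy length by at most $2N+1$. The number of successive carries is of order at most $fh$.
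\item[(3)] Near the Steinberg weight, a carry really does multiply the Loewy length. It lengthens the gap between two consecutive occurrences of a composition factor, and an endomorphism repeats that gap many times.
\end{itemize}

The comparison of $G$ with $G(q)$ in Lemma \ref{lang} is due to Bendel, Nakano and Pillen \cite{BNP1}, \cite{BNP2}. The endomorphism in (3) is the Casimir operator familiar from the theory of translation functors; compare \cite[Prop.~5.20, \S7.5]{CR}. Theorem \ref{generic} on generic weights is close to results in \cite{A}, \cite{P} and, for $GL_3$, in \cite{LLLM}. We include it because it shows where the value $2fN+1$ is correct. The new results are the bounds for the whole group algebra.

\vskip.2in
\begin{center}{\large\bf Part I: Theory}\end{center}

Part I consists of \S\S2--4. In \S2 we give two statements about arbitrary finite dimensional algebras, one for upper bounds and one for lower bounds. The pair $(A,\fa)$ is introduced in \S3, and restriction to $G(q)$ is studied in \S4. Modules are finite dimensional, apart from coordinate algebras. Our reference for algebraic groups is \cite{J}.

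\section{Preliminaries on Loewy length}

For a module $M$ over a finite dimensional $K$-algebra $E$, let $\LL_E(M)$ be the least $n\geq0$ with $\rad^nM=0$. It is also the length of the socle series, and the least length of a filtration with completely reducible sections. It does not increase on passing to subquotients.

If $\fa$ is a subalgebra of $A$ with $(\rad\fa)A=\rad A$, then $(\rad\fa)M=(\rad A)M$ for every $A$-module $M$. Induction gives, as in \cite[\S3]{PS},
\begin{equation}\label{same}
\rad^i_AM=\rad^i_\fa M\quad(i\geq0),\qquad\text{and so}\qquad \LL(A)\leq\LL(\fa).
\end{equation}

Lower bounds will come from modules of the following kind.

\begin{hyp}\label{hyp}
$M$ is an $E$-module, $x\in\End_E(M)$, $m\geq2$ is an integer, and $S$ is an irreducible $E$-module such that
\begin{itemize}
\item[(1)] the head and the socle of $M$ are both isomorphic to $S$;
\item[(2)] $x^m=0$ and $x^{m-1}\neq0$;
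\item[(3)] $[M:S]=m$.
\end{itemize}
\end{hyp}

\begin{prop}\label{repeat}
Assume Hypothesis \ref{hyp}, and put $Z=x^{m-2}M$. Then $\soc Z\subseteq\rad Z$, and
$$\LL_E(M)\geq(m-1)\bigl(\LL_E(\rad Z/\soc Z)+1\bigr)+1.$$
\end{prop}

\begin{proof}
Let $\pi:P\to M$ be a projective cover. By (1), $P$ is the projective cover of $S$. The maps $x^i\pi$, $0\leq i<m$, are linearly independent by (2), so they form a basis of $\Hom_E(P,M)$ by (3). Since $P$ is projective, $\Hom_E(P,x^iM)=x^i\Hom_E(P,M)$, whence $[x^iM:S]=m-i$. Each nonzero $x^iM$ is both a quotient and a submodule of $M$, so it has head and socle $S$. It follows that $x^{m-1}M=\soc Z$, a proper submodule of $Z$. This gives the first assertion.

Put $e=\LL_E(\rad Z/\soc Z)+1$. Then $\LL_E(Z)=e+1$. Hence the submodule $x^{m-2}(\rad^eM)=\rad^eZ$ is nonzero, and so contains $x^{m-1}M$. By projectivity there is a map $\phi:P\to\rad^eM$ with $x^{m-2}\phi=x^{m-1}\pi$. Write $\phi=y\pi$ with $y\in K[x]$. Then $x^{m-2}y=x^{m-1}$, so $y$ is $x$ times a unit of $K[x]$. Therefore
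$$xM=yM=\phi(P)\subseteq\rad^eM.$$
As $x$ is an endomorphism, $x^iM\subseteq\rad^{ie}M$ for all $i$. In particular, $\rad^{(m-1)e}M\neq0$.
\end{proof}

\section{The subalgebra $\fa$}

Let $X$ be the weight lattice of $G$, let $X^+$ be the set of dominant weights, and let $\rho$ be the sum of the fundamental weights. For $\lambda\in X^+$, we have the irreducible, Weyl and induced modules $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)=\ind_B^G\lambda$. Here $B$ is the negative Borel subgroup. Put $\lambda^*=-w_0\lambda$ and $\St=L((p-1)\rho)$. For $\xi\in X$, set
$$|\xi|=\max_\alpha\,(\xi,\alpha^\vee),$$
the maximum being taken over all roots. For $\xi\in X^+$ this equals $(\xi,\alpha_0^\vee)$, where $\alpha_0$ is the maximal short root. Thus, on $X^+$, the function $|\cdot|$ is additive, invariant under $*$, and monotone for the dominance order. If $\nu\in X^+$ and $|\nu|\leq p-h+1$, then $\Delta(\nu)=L(\nu)=\nabla(\nu)$. A module having only such composition factors is completely reducible \cite[II.5.6, II.4.13]{J}.

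Let $\Lambda$ be the poset ideal $\{\lambda\in X^+\mid|\lambda|<2p(h-1)\}$. Let $A$ be the finite dimensional quotient of the distribution algebra of $G$ whose modules are the rational $G$-modules with all composition factors $L(\lambda)$, $\lambda\in\Lambda$. Let $\fa$ be the image of $u$ in $A$. The next lemma is a case of \cite[Cor.~10.2]{PS}; we give a short proof.

\begin{lem}\label{radical}
If $p\geq3h-3$, then $(\rad\fa)A=\rad A$.
\end{lem}

\begin{proof}
Let $M$ be an $A$-module. Since $G$ acts on $u$ by automorphisms, $(\rad u)M$ is a $G$-submodule. The quotient has the form $\bigoplus L(\lambda)\otimes H_\lambda^{(1)}$, with $\lambda$ restricted. A composition factor $L(\nu)$ of $H_\lambda$ satisfies $|\nu|\leq2h-3\leq p-h+1$. So the quotient is completely reducible, and $\rad M\subseteq(\rad u)M$. The opposite inclusion holds because irreducible $G$-modules are completely reducible over $u$. Now take $M=A$.
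\end{proof}

We say that \emph{the LCF holds} if $p>h$ and the Lusztig character formula is valid for all restricted $p$-regular weights. For each root system this is so for all large $p$ \cite{AJS}, \cite{F}. Let $Q(\lambda)$ denote the projective cover of a restricted module $L(\lambda)$ over $u$. We quote the following result.

\begin{thm}[\cite{AJS}, \cite{AK}]\label{koszul}
Assume that the LCF holds. The regular blocks of $u$ are Koszul. For $\lambda$ restricted and $p$-regular, $Q(\lambda)$ has Loewy length $2N+1$, and it is rigid, that is, its radical and socle series coincide.
\end{thm}

Singular blocks give nothing longer. Indeed, a singular $Q(\mu)$ is a direct summand of the translate of a regular $Q(\lambda)$ to a facet in the closure of its alcove. This translation is exact and takes irreducible modules to irreducible modules or to zero \cite[II.9.22]{J}. Therefore
\begin{equation}\label{llu}
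\LL(u)=2N+1\quad\text{if the LCF holds.}
\end{equation}

\section{Restriction to the finite group}

Let $F$ be the Frobenius morphism of $G$ over $\mathbb F_p$. Put $\bG=G^f$, with factors indexed by $j\in\mathbb Z/f$, and define
$$\sigma(g_0,\dots,g_{f-1})=(Fg_{f-1},Fg_0,\dots,Fg_{f-2}).$$
We identify $G(q)$ with the group $\Gamma$ of fixed points of $\sigma$. From now on, $\LL(M)$ means the Loewy length of a module $M$ over $K\Gamma$.

For a $\bG$-module $M$, let $M^\sigma$ be its pull-back through $\sigma$. Then $M^\sigma$ and $M$ agree on $\Gamma$. A weight of $\bG$ is a tuple $\xi=(\xi_j)$, and $(\sigma^*\xi)_j=p\xi_{j+1}$. Put
$$|\xi|=\max_j|\xi_j|,\qquad\|\xi\|=\sum_j|\xi_j|,$$
and let $|M|$ be the largest value of $|\xi|$ on the weights of $M$. Every dominant weight is uniquely $\eta=\eta^0+\sigma^*\eta^1$, with $\eta^0$ restricted in each factor and $\eta^1$ dominant. By Steinberg's theorems, the restricted $L(\eta)$ give the distinct irreducible $\Gamma$-modules, the module $\bSt=\St\boxtimes\cdots\boxtimes\St$ is projective for $\Gamma$, and $L(\eta)\cong L(\eta^0)\otimes L(\eta^1)^\sigma$. The carry of the introduction is thus expressed by
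\begin{equation}\label{carry}
L(\eta)|_\Gamma\cong\bigl(L(\eta^0)\otimes L(\eta^1)\bigr)|_\Gamma,\qquad\|\eta^0+\eta^1\|=\|\eta\|-(p-1)\|\eta^1\|.
\end{equation}

\begin{lem}\label{drop}
If $\tau$ is restricted and $L(\tau)$ is a $\Gamma$-composition factor of $L(\eta)$, then $\|\tau\|\leq\|\eta\|-(p-1)\|\eta^1\|$.
\end{lem}

\begin{proof}
This is clear if $\eta^1=0$. Otherwise, apply induction on $\|\eta\|$ to the $\bG$-composition factors of $L(\eta^0)\otimes L(\eta^1)$, using (\ref{carry}).
\end{proof}

For a $\bG$-module $M$ and a dominant weight $\nu$ of $\bG$, put
$$d_\nu(M)=\dim\Hom_\bG(\Delta(\nu)^\sigma,\nabla(\nu)\otimes M).$$

\begin{lem}\label{lang}
(a) We have $\dim M^\Gamma\leq\sum_\nu d_\nu(M)$. Equality holds if $\nabla(\nu)$ is irreducible whenever $d_\nu(M)\neq0$.

(b) If $d_\nu(M)\neq0$, then $(p-1)|\nu|\leq|M|$.
\end{lem}

\begin{proof}
By Frobenius reciprocity, $M^\Gamma\cong(K[\bG/\Gamma]\otimes M)^\bG$. The Lang map $g\mapsto\sigma(g)g^{-1}$ identifies $\bG/\Gamma$ with $\bG$, on which $g$ now acts by $y\mapsto\sigma(g)yg^{-1}$. As a $\bG\times\bG$-module, $K[\bG]$ has an exhaustive filtration with one section $\nabla(\nu^*)\boxtimes\nabla(\nu)$ for each dominant $\nu$ \cite[II.4.20]{J}. Left exactness of invariants gives the inequality. Also, $K[\bG]$ contains the direct sum of the coefficient spaces $L(\nu^*)\boxtimes L(\nu)$. This gives the opposite inequality under the stated condition, and proves (a).

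If $d_\nu(M)\neq0$, then $\sigma^*\nu$ is a weight of $\nabla(\nu)\otimes M$. Hence $p|\nu|\leq|\nu|+|M|$, which is (b).
\end{proof}

If $Y$ is a $G$-module, write $Y_j$ for $Y$ regarded as a $\bG$-module through the $j$th factor.

\begin{cor}\label{heads}
Let $p\geq3$, and let $Y=L(\varpi)$, where $|\varpi|$ is minimal among nonzero dominant weights of $G$. For restricted irreducible $\bG$-modules $L,L'$,
$$\Hom_\Gamma(L',Y_j\otimes L)=\Hom_\bG(L',Y_j\otimes L),$$
and likewise for homomorphisms from $Y_j\otimes L$ to $L'$.
\end{cor}

\begin{proof}
Let $L=L(\lambda)$, $L'=L(\lambda')$ and $M=L'^*\otimes Y_j\otimes L$. If $d_\nu(M)\neq0$, there are nonzero homomorphisms
$$L'\otimes\Delta(\nu)^\sigma\to\nabla(\nu)\otimes Y_j\otimes L,\qquad L^*\otimes\Delta(\nu)^\sigma\to\nabla(\nu)\otimes Y_j\otimes L'^*.$$
The two sources have irreducible heads $L(\lambda'+\sigma^*\nu)$ and $L(\lambda^*+\sigma^*\nu)$. Therefore
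$$\|\lambda'\|+p\|\nu\|\leq\|\nu\|+|\varpi|+\|\lambda\|,\qquad\|\lambda\|+p\|\nu\|\leq\|\nu\|+|\varpi|+\|\lambda'\|.$$
Adding gives $(p-1)\|\nu\|\leq|\varpi|$, so $\nu=0$. By Lemma \ref{lang}(a), $M^\Gamma=M^\bG$. The second assertion follows by taking linear duals.
\end{proof}

Finally, let $I$ be a set of simple roots. Let $L_I$ be the corresponding Levi subgroup of $G$, with derived group $G_I$, and let $U_I$ be the unipotent radical of the positive parabolic subgroup.

\begin{lem}\label{levi}
For every $\Gamma$-module $M$, the Loewy length of $M^{U_I(q)}$ over $KG_I(q)$ is at most $\LL(M)$. In particular, $\LL(KG_I(q))\leq\LL(KG(q))$.
\end{lem}

\begin{proof}
If $D$ is an irreducible $\Gamma$-module, then $D^{U_I(q)}$ is an irreducible $L_I(q)$-module \cite{S}, \cite{C}. By Clifford's theorem it is completely reducible over $G_I(q)$. Taking fixed points in the radical series of $M$ therefore gives a filtration of $M^{U_I(q)}$ with completely reducible sections. For the last assertion, note that $(K\Gamma)^{U_I(q)}$ is a nonzero free $KG_I(q)$-module.
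\end{proof}

\vskip.2in
\begin{center}{\large\bf Part II: Applications}\end{center}

In \S5 the subalgebra $\fa$ gives the upper bound, and also the structure of generic projective modules. Restrictions on $p$ in terms of $h$ are needed there. The lower bounds in \S\S6,7 require only $p\geq5$. In \S6 we verify Hypothesis \ref{hyp} for a family of $\Gamma$-modules. In \S7 we apply it once in each factor of $\bG$, pass to a Levi subgroup, and begin again.

\section{Upper bounds and generic weights}

\begin{thm}\label{upper}
If $p\geq3h-3$, then $\LL(KG(q))\leq\LL(u)^{f(h+2)}$. If the LCF also holds, then
$$\LL(KG(q))\leq(2N+1)^{f(h+2)}.$$
\end{thm}

\begin{proof}
Put $t=\LL(u)$. By Lemma \ref{radical} and (\ref{same}), every $A$-module has Loewy length at most $t$. So an external tensor product of $A$-modules, all but $s$ of them irreducible, has Loewy length at most $t^s$ over $\bG$.

Let $\eta\in\Lambda^f$. Then $|\eta^1|\leq2h-3$, and so
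\begin{equation}\label{size}
|\eta^0+\eta^1|\leq(p-1)(h-1)+2h-3\leq(p-1)h.
\end{equation}
In particular, $L(\eta^0)\otimes L(\eta^1)$ is an external tensor product of $A$-modules. Let $s$ be the number of $j$ with $\eta^1_j\neq0$. Then (\ref{carry}) gives
\begin{equation}\label{step}
\LL(L(\eta))\leq t^s\max_{\tau\leq\eta^0+\eta^1}\LL(L(\tau)).
\end{equation}
Since $s\leq\|\eta^1\|$, induction on $\|\eta\|$ shows that $\LL(L(\eta))\leq t^{\|\eta\|/(p-1)}$ for all $\eta\in\Lambda^f$. Insert this estimate in the right side of (\ref{step}), and use (\ref{size}) and $s\leq f$. We obtain $\LL(L(\eta))\leq t^{f(h+1)}$.

For $\lambda$ restricted, let $M=\bSt\otimes L((p-1)\rho-\lambda^*)$, where $\rho$ is taken in each factor. The module $L(\lambda)\otimes L((p-1)\rho-\lambda)$ has highest weight $(p-1)\rho$, so it receives a nonzero map from the Weyl module $\bSt$. Hence $M$ maps onto $L(\lambda)$. Since $M$ is projective for $\Gamma$, it contains the projective cover of $L(\lambda)$. Also, $M$ is an external tensor product of $A$-modules, because $|M|\leq2(p-1)(h-1)$. Thus $\LL(M)\leq t^f\cdot t^{f(h+1)}$. The last assertion follows from (\ref{llu}).
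\end{proof}

Call a weight $\lambda$ of $\bG$ \emph{$e$-deep} if $(\lambda_j+\rho,\alpha^\vee)$ has distance greater than $e$ from $p\mathbb Z$, for all $j$ and all roots $\alpha$. If $\tau$ is restricted and $e$-deep, and $|\nu|\leq e$, then
\begin{equation}\label{deep}
L(\tau)\otimes L(\nu)\cong\bigoplus_\xi L(\tau+\xi)^{\oplus\dim L(\nu)_\xi}.
\end{equation}
Indeed, all the weights $\tau+\xi$ lie in the alcove of $\tau$, so the characters agree by the translation principle \cite[II.7]{J}. Distinct weights in one alcove are not linked, and irreducible $\bG$-modules have no self-extensions. Note that the summands in (\ref{deep}) are restricted.

Put $\bu=u^{\otimes f}$ and $Q(\lambda)=\boxtimes_jQ(\lambda_j)$. For $p\geq2h-2$, this $\bu$-module is a $\bG$-direct summand of $\bSt\otimes L((p-1)\rho-\lambda^*)$ \cite[II.11.11]{J}.

\begin{thm}\label{generic}
Let $\lambda$ be restricted and $5h$-deep. Then $Q(\lambda)$ is the projective cover of $L(\lambda)$ over $K\Gamma$, and its radical series over $K\Gamma$, $\bG$ and $\bu$ coincide. If the LCF holds, it is a rigid $\Gamma$-module of Loewy length $2fN+1$.
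\end{thm}

\begin{proof}
The existence of $\lambda$ forces $p>10h$. Let $R$ be a $\bG$-submodule of $Q(\lambda)$, and put $\overline R=R/(\rad\bu)R$. By Lemma \ref{radical}, applied in each factor, $\overline R$ is the $\bG$-head of $R$. We show that it is also the $\Gamma$-head.

If $L(\eta)$ is a composition factor of $Q(\lambda)$, then $\eta^0$ is $5h$-deep by linkage, and $|\eta^1|<2h$. By (\ref{carry}) and (\ref{deep}), $L(\eta)$ is completely reducible over $\Gamma$, and its constituents $L(\tau)$ are $3h$-deep. In particular, $\overline R$ is completely reducible over $\Gamma$.

Fix such a $\tau$, and let $M=\Hom_K(R,L(\tau))$ and $\overline M=\Hom_K(\overline R,L(\tau))$. We have $|M|\leq3(p-1)(h-1)$. By Lemma \ref{lang}(b), only weights with $|\nu|\leq3(h-1)$ contribute to $\sum d_\nu(M)$ or $\sum d_\nu(\overline M)$. For these, $\nabla(\nu)=L(\nu)$, and $L(\nu)\otimes L(\tau)$ is completely reducible over $\bu$ by (\ref{deep}). Since $\bu$ acts trivially on $L(\nu)^\sigma$, every $\bG$-map
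$$L(\nu)^\sigma\otimes R\to L(\nu)\otimes L(\tau)$$
factors through $L(\nu)^\sigma\otimes\overline R$. Hence $d_\nu(M)=d_\nu(\overline M)$ for all $\nu$. The equality in Lemma \ref{lang}(a) now gives $\Hom_\Gamma(R,L(\tau))=\Hom_\Gamma(\overline R,L(\tau))$. So $\overline R$ is the $\Gamma$-head of $R$.

It follows that the three radical series agree. In particular, the projective $\Gamma$-module $Q(\lambda)$ has head $L(\lambda)$. The same argument for $Q(\lambda)^*$ shows that the socle series agree. Over $\bu$, both series are the tensor products of the corresponding series of the $Q(\lambda_j)$. Thus the last assertion follows from Theorem \ref{koszul}.
\end{proof}

\section{The modules $V\otimes\St$}

\emph{In this section $p\geq5$, and $(G,V)$ is one of the following pairs:} $SL_m$ ($m\geq2$) with its natural module; $Sp_4$ with its natural module; $G_2$ with its $7$-dimensional module. In the last two cases put $m=4$ and $m=6$, respectively.

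In each case $V=L(\varpi)=\nabla(\varpi)$, and $|\varpi|$ is minimal among nonzero dominant weights. The weights of $V$ have multiplicity one and form a chain in which neighbors differ by a simple root. The nonzero weights $\xi_1>\cdots>\xi_m$ form one orbit of the Weyl group. We have $\xi_m=-\varpi^*$ and $\xi_{m-1}=\xi_m+\alpha$, where $\alpha$ is the simple root with $(\varpi^*,\alpha^\vee)=1$. Put
$$\mu_a=(p-1)\rho+\xi_a,\qquad\kappa=\mu_{m-1}-p\varpi^*.$$
Both $\mu_m$ and $\kappa$ are restricted, and $(\kappa,\alpha^\vee)=0$. Thus
\begin{equation}\label{twist}
L(\mu_{m-1})\cong L(\kappa)\otimes(V^*)^{(1)}.
\end{equation}

The tilting module $V\otimes\St$ has one Weyl section $\Delta((p-1)\rho+\xi)$ for each weight $\xi$ of $V$. Let $T$ be its direct summand with sections $\Delta(\mu_1),\dots,\Delta(\mu_m)$, listed from bottom to top. So $T=V\otimes\St$, except in type $G_2$, where $V\otimes\St=T\oplus\St$ by linkage. Put $S=L(\mu_m)$.

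\begin{lem}\label{T}
(a) $\End_u(T)=\End_G(T)\cong K[x]/(x^m)$.

(b) The $G$-module $T$ has head and socle $S$, and $[T:S]=m$.

(c) $L(\mu_{m-1})$ is a composition factor of $x^{m-2}T$.
\end{lem}

\begin{proof}
(a) From the Weyl and good filtrations, $\dim\End_G(V\otimes\St)=\dim V$. For any $G$-module $Y$, the dimension of $\Hom_u(\St,Y\otimes\St)$ is the sum of the multiplicities of the weights of $Y$ that lie in $pX$. This is because $\St$ is induced from the $B_1$-module $(p-1)\rho$ and is also its $B_1$-projective cover. Every weight $\xi$ of $V^*\otimes V$ has $|\xi|\leq2|\varpi|<p|\varpi|$, so only $\xi=0$ lies in $pX$. Thus $\End_u(V\otimes\St)$ also has dimension $\dim V$, and it equals $\End_G(V\otimes\St)$.

Let $\Omega=\sum z_i\otimes z^i$ act on $V\otimes\St$, where $\{z_i\}$ and $\{z^i\}$ are dual bases of the Lie algebra for the trace form of $V$. (For $SL_m$, extend the modules to $GL_m$ and use $\mathfrak{gl}_m$.) This is a $G$-endomorphism. Let $v$ be a highest weight vector of $\St$. Then $\St$ is free on $v$ over the restricted enveloping algebra of $\mathfrak n^-$. The PBW filtration gives $\gr\St=K[t_\beta\mid\beta>0]/(t_\beta^p)$, and the positive Borel subalgebra preserves this filtration. So $\Omega$ raises filtration degree by at most one. On $V\otimes\gr\St$ it induces
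$$\omega=\sum_{\beta>0}c_\beta\,e_\beta\otimes t_\beta,\qquad c_\beta\neq0,$$
where the $e_\beta$ are positive root vectors.

Let $w$ be a lowest weight vector of $V$, and let $d=\dim V-1$. In $\omega^d(w\otimes1)$ only one term survives, the one which climbs the chain of weights by simple roots. Its coefficient in $V$ is nonzero, as $V$ is irreducible over $u$. Its monomial in the $t_\beta$ has exponents at most $4$, so it is nonzero too. Hence $\Omega^r(w\otimes v)$ has filtration degree exactly $r$ for $0\leq r\leq d$. Therefore $\End_G(V\otimes\St)=K[\Omega]$.

Up to an additive constant, $2\Omega$ is the action of the Casimir element. Since $\mu_a+\rho=p\rho+\xi_a$ and the $\xi_a$ are conjugate, it acts by the same scalar on every $\Delta(\mu_a)$. Thus $\Omega$ has a single eigenvalue $c$ on $T$, and we take $x=\Omega-c$.

(b) By (a), $T$ is an indecomposable projective, hence injective, $u$-module. So it has irreducible head and socle. It maps onto $S$, and tilting modules are contravariantly self-dual, so both are $S$. The multiplicity of $S$ over $u$ is $\dim\End_u(T)=m$. Each of the $m$ modules $x^iT/x^{i+1}T$ has $S$ as a $G$-quotient, so the multiplicity over $G$ is also $m$.

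(c) The weight $\mu_m=\mu_{m-1}-\alpha$ occurs in $\Delta(\mu_{m-1})$, but by (\ref{twist}) it does not occur in $L(\mu_{m-1})$. Hence $S$ is a composition factor of $\Delta(\mu_{m-1})$. Let $T'\subset T$ be the submodule with sections $\Delta(\mu_a)$, $a\leq m-2$. Then $\Hom_u(T,T')$ is an ideal of $K[x]/(x^m)$ of dimension at most $m-2$, so $x^{m-2}$ annihilates it. Consequently, $x^{m-2}T'$ has no composition factor $S$, and it is zero by (b).

Thus all weights of $Z=x^{m-2}T$ are $\leq\mu_{m-1}$. If $L(\mu_{m-1})$ did not occur in $Z$, then $\mu_m$ would be a maximal weight of $Z$. As $Z$ has head $S$, it would be a quotient of $\Delta(\mu_m)$. This contradicts $[Z:S]=2$.
\end{proof}

\begin{prop}\label{amplify}
Let $L=L(\lambda)$ be a restricted irreducible $\bG$-module, with $\lambda_j=(p-1)\rho$ for some $j$. Let $L'$ (resp., $L''$) be obtained by replacing $\lambda_j$ by $\kappa$ (resp., $\kappa^*$). Then
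$$\begin{aligned}
\LL(V_j\otimes L)&\geq(m-1)\bigl(\LL(V^*_{j+1}\otimes L')+1\bigr)+1,\\
\LL(V^*_j\otimes L)&\geq(m-1)\bigl(\LL(V_{j+1}\otimes L'')+1\bigr)+1.
\end{aligned}$$
\end{prop}

\begin{proof}
The second inequality follows from the first by taking linear duals. Let $M$ be the summand of $V_j\otimes L$ which has $T$ in the $j$th factor. Let $\mathbf S$ be the irreducible module obtained from $L$ by putting $S$ in the $j$th factor. By Lemma \ref{T}, the data $M,x,m,\mathbf S$ satisfy conditions (1)--(3) of Hypothesis \ref{hyp} over $\bG$. We check that they do so over $K\Gamma$.

Condition (2) is unchanged, and (1) follows from Corollary \ref{heads}. For (3), it suffices to show that a non-restricted $\bG$-composition factor $L(\eta)$ of $M$ has no $\Gamma$-composition factor $\mathbf S$. We have $\|\eta\|\leq\|\lambda\|+|\varpi|$ and $\|\eta^1\|\geq|\varpi|$. By Lemma \ref{drop}, each $\Gamma$-composition factor $L(\tau)$ of $L(\eta)$ satisfies
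$$\|\tau\|\leq\|\lambda\|-(p-2)|\varpi|<\|\lambda\|-|\varpi|,$$
because $p\geq5$. The last number is the value of $\|\cdot\|$ on the highest weight of $\mathbf S$. This proves (3).

Let $Z=x^{m-2}M$. Its head and socle are $\mathbf S$ over both $\bG$ and $\Gamma$. Hence $\rad Z/\soc Z$ is the same space for both groups. By Lemma \ref{T}(c) and (\ref{twist}), it has the $\bG$-composition factor $L'\otimes(V^*_{j+1})^\sigma$. On $\Gamma$, this factor is $V^*_{j+1}\otimes L'$. Now apply Proposition \ref{repeat}.
\end{proof}

\section{Lower bounds}

Keep the notation and assumptions of \S6. Starting with the projective $\Gamma$-module $V_0\otimes\bSt$, apply Proposition \ref{amplify} for $j=0,1,\dots,f-1$ in turn, using the two inequalities alternately. At each step, the $j$th factor is still the Steinberg module. We obtain
\begin{equation}\label{round}
\LL(V_0\otimes\bSt)>(m-1)^f\,\LL\bigl(Y_0\otimes L(\kappa,\kappa^*,\kappa,\dots)\bigr),
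\end{equation}
where $Y=V$ if $f$ is even, and $Y=V^*$ if $f$ is odd.

\begin{cor}\label{ranktwo}
For $p\geq5$, the group algebras of $SL_3(p^f)$, $Sp_4(p^f)$ and $G_2(p^f)$ have Loewy lengths greater than $2^f$, $3^f$ and $5^f$, respectively. \qed
\end{cor}

For special linear groups, the module on the right of (\ref{round}) is itself long. Write $a(m)=\LL(V_0\otimes\bSt)$ for the group $SL_m(q)$, $m\geq2$, and put $a(m)=1$ for $m\leq1$.

\begin{thm}\label{linear}
Let $p\geq5$. Put $s=2$ if $f=1$, and $s=4$ if $f\geq2$. Then $a(m)>(m-1)^fa(m-s)$ for all $m\geq2$. Consequently, for $n\geq2$,
$$\LL(KSL_n(p^f))\geq a(n)>\bigl((n-1)(n-1-s)(n-1-2s)\cdots\bigr)^f,$$
the product being taken over the positive terms.
\end{thm}

\begin{proof}
Let $G=SL_m$. By (\ref{round}), we may assume $m-s\geq2$, and it suffices to prove
\begin{equation}\label{descend}
\LL\bigl(Y_0\otimes L(\kappa,\kappa^*,\kappa,\dots)\bigr)\geq a(m-s).
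\end{equation}
In the basis of fundamental weights, $\kappa=(p-1,\dots,p-1,p-2,0)$.

We first check that $L(\kappa)=\nabla(\kappa)$. In the usual coordinates for $GL_m$, we may take
$$\kappa+\rho=\bigl((m-2)p,\dots,2p,p,1,0\bigr).$$
Let $\tau\leq\kappa$ be a dominant weight linked to $\kappa$. The coordinates of $\tau+\rho$ are distinct and lie in $[0,(m-2)p]$. Exactly $m-1$ of them are divisible by $p$, so these are all the multiples of $p$ in that interval. The remaining coordinate is determined by the sum. Thus $\tau=\kappa$, and $\nabla(\kappa)$ is irreducible by the linkage principle.

Let $G_I\cong SL_{m-s}$ be the subgroup acting on the coordinates $1,\dots,m-2$ if $f=1$, and on the coordinates $3,\dots,m-2$ if $f\geq2$. The weight $\kappa$ restricts to the Steinberg weight of $G_I$. If $f\geq2$, so does $\kappa^*$. Let $Y_I$ be the sum of the weight spaces of $Y$ belonging to these coordinates. It is the natural module for $G_I$ or its dual. We can write $Y_I=Y'/Y''$, where $Y''\subset Y'\subseteq Y$ are submodules for the negative parabolic subgroup with Levi factor $L_I$.

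For any weight $\xi$ of $Y$ and any simple root $\beta$, we have $(\kappa+\xi,\beta^\vee)\geq-1$. So $R^1\ind_B^G(Y''\otimes\kappa)=0$, by \cite[II.4.5, II.5.4(a)]{J}. It follows that
$$W=\ind_B^G(Y_I\otimes\kappa)$$
is a subquotient of $\ind_B^G(Y\otimes\kappa)=Y\otimes L(\kappa)$.

For each weight $\xi$ of $Y_I$, the weight $\kappa+\xi$ is dominant. Hence $W$ is filtered by the modules $\nabla(\kappa+\xi)$. These highest weights all lie in one coset of $\mathbb ZI$. Let $W^\flat$ be the sum of the weight spaces of $W$ in that coset. It is an $L_I$-submodule, and it is fixed by $U_I$. By transitivity of induction there is an evaluation map $W\to Y_I\otimes\nabla_I(\kappa)$, where $\nabla_I$ denotes an induced module for $L_I$. This map restricts to an isomorphism
$$W^\flat\cong Y_I\otimes\nabla_I(\kappa),$$
since the corresponding statement holds for each section $\nabla(\kappa+\xi)$ \cite[II.5.21]{J}.

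Now consider the subquotient $W\boxtimes L(\kappa^*)\boxtimes L(\kappa)\boxtimes\cdots$ of the module in (\ref{descend}). Its $U_I(q)$-fixed points contain
$$W^\flat\boxtimes L(\kappa^*)^{U_I}\boxtimes L(\kappa)^{U_I}\boxtimes\cdots.$$
Over $G_I(q)=SL_{m-s}(q)$, this is the Steinberg module tensored with the natural module or with its dual. In either case its Loewy length is $a(m-s)$. Lemma \ref{levi} gives (\ref{descend}).
\end{proof}

We now return to an arbitrary simple, simply connected split group $G$.

\begin{thm}\label{main}
There are absolute constants $c_1,c_2>0$ with the following properties. Let $G$ have rank $\ell\geq2$, and let $f\geq1$.

(a) If $p\geq5$, then $\log\LL(KG(p^f))\geq c_1f\ell\log\ell$.

(b) If $p\geq3h-3$ and the LCF holds, then $\log\LL(KG(p^f))\leq c_2f\ell\log\ell$.
\end{thm}

\begin{proof}
For $\ell=2$, part (a) is Corollary \ref{ranktwo}. For $\ell\geq3$, there is a set $I$ with $G_I\cong SL_n$, where $n=\max(3,\ell-1)$. Apply Lemma \ref{levi} and Theorem \ref{linear}. The product $(n-1)(n-5)(n-9)\cdots$ is at least $2$, and its logarithm is asymptotic to $\frac14n\log n$. This proves (a). Part (b) follows from Theorem \ref{upper}, since $h\leq4\ell$ and $2N=h\ell$.
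\end{proof}

\begin{rems}
(a) For $G=SL_2$, each use of Proposition \ref{amplify} adds $2$ to the length. The resulting bound $2f+1$ is the exact value \cite{AJL}. By Theorem \ref{main}(a), when $p\geq5$ this is the only type in which the Loewy length grows polynomially with $f$.

(b) A Sylow $p$-subgroup $D$ of $SL_3(p^f)$, $p\geq5$, has $\LL(KD)=4f(p-1)+1$ by Jennings' theorem \cite{Je}. So Corollary \ref{ranktwo} shows that, for fixed $p\geq5$, the Loewy length of a block is not bounded by any polynomial in the Loewy length of the group algebra of its defect group.

(c) We have not found the exact Loewy length, nor the best constants. For $SL_n(p^f)$ with $p$ large relative to $n$, Theorems \ref{upper} and \ref{linear} place $\log\LL/(fn\log n)$ between $\frac14-o(1)$ and $2+o(1)$ as $n\to\infty$, uniformly in $f$. When $f=1$, the lower constant is $\frac12$. It would be interesting to know whether this ratio has a limit.
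\end{rems}

\end{document}
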